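\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A converse to the Otto--Villani theorem\\ via Markov transportation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Otto--Villani theorem leads from the logarithmic Sobolev inequality to Talagrand's transportation inequality, and it cannot be reversed. We show that a converse holds when the Wasserstein distance is replaced by the Markov transportation distance of Bolley, Gentil and Guillin. For an ergodic diffusion semigroup, possibly degenerate or non-reversible, the dimension-free Talagrand inequality for this distance is equivalent to the exponential decay of the entropy, with universal constants. It is also equivalent to dimension-free Gaussian concentration for the solutions of the Poisson equations whose data are divergences of bounded vector fields. Under an arbitrary lower curvature bound, both properties characterize the logarithmic Sobolev inequality. The proof rests on the computation of the high-dimensional limit of the distance, which is a tree metric. We also obtain a converse for finite reversible Markov chains.
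\end{abstract}

\section{Introduction}

The exponential decay of the entropy is one of the main ways of measuring how fast a Markov semigroup $(P_t)_{t\ge0}$ approaches its invariant probability measure $\mu$. For the generator $L=\Delta-\nabla V\cdot\nabla$ on a Riemannian manifold, with $d\mu=e^{-V}dx$, it is usually derived from the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
\Ent(f):=\int f\log f\,d\mu\le C\int\frac{|\nabla f|^2}{f}\,d\mu=:C\,I(f)
\end{equation}
for probability densities $f$. This inequality has two well-known geometric consequences. By the Herbst argument, Lipschitz functions have Gaussian tails under all the product measures $\mu^N$, uniformly in $N$. By the theorem of F.~Otto and C.~Villani \cite{OV}, the quadratic Wasserstein distance satisfies Talagrand's inequality
\begin{equation}\label{talW}
W_2^2(f\mu,\mu)\le 4C\,\Ent(f).
\end{equation}

It is natural to ask for the way back: is there a transportation inequality, or a concentration property, from which the decay of the entropy can be recovered? Two kinds of results bear on this question.

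\medskip

$\bullet$ Suppose that $\mathrm{Ric}+\nabla^2V\ge-K$. Then \eqref{talW} implies a logarithmic Sobolev inequality provided the product $KC$ is small enough \cite{OV}. Results of F.-Y.~Wang \cite{Wang} and E.~Milman \cite{Milman} start from Gaussian concentration, under a similar restriction. Without any assumption the converse is false, as shown by P.~Cattiaux and A.~Guillin \cite{CG}.

\medskip

$\bullet$ N.~Gozlan \cite{Gozlan} proved that \eqref{talW} is \emph{equivalent} to dimension-free Gaussian concentration, and \eqref{talW} is also equivalent to a logarithmic Sobolev inequality restricted to a class of semiconvex functions \cite{GRS}. In particular Lipschitz functions on product spaces carry no information beyond \eqref{talW}.

\medskip

In their study of dimensional contraction, F.~Bolley, I.~Gentil and A.~Guillin \cite{BGG} attached a larger distance to a generator $L$ with carr\'e du champ $\Gamma$. This \emph{Markov transportation distance} is
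$$
T_2(f\mu,g\mu)=\inf\Big\{\Big(\int_0^1\!\!\int\frac{\Gamma(h_s)}{\rho_s}\,d\mu\,ds\Big)^{1/2}:\ \partial_s\rho_s+Lh_s=0,\ \rho_0=f,\ \rho_1=g\Big\}.
$$
On a compact manifold, and up to a lower semicontinuity assumption, they proved that \eqref{lsi} implies \eqref{talW} with $T_2$ in place of $W_2$. They also proved that $T_2^2$ is superadditive on products.

\medskip

Our first aim is to determine $T_2$ in high dimension. Consider a reversible semigroup with a spectral gap, and two densities $f,g$, neither of which lies on the trajectory of the other. We show that
\begin{equation}\label{railway}
\lim_{N\to\infty}\frac{T_2(f^{\otimes N}\mu^N,g^{\otimes N}\mu^N)}{\sqrt N}=\int_0^\infty\!\sqrt{I(P_tf)}\,dt+\int_0^\infty\!\sqrt{I(P_tg)}\,dt .
\end{equation}
Thus, however close $f$ and $g$ are, it is asymptotically optimal to follow the semigroup from $f$ down to equilibrium, and then backwards up to $g$. Theorem~\ref{thm-tree} gives the corresponding formula for general Markov semigroups.

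\medskip

Our second and main aim is to deduce a converse to the Otto--Villani theorem. Let $C_T$ be the best constant $C$ such that
\begin{equation}\label{talT}
T_2^2(F\mu^N,\mu^N)\le4C\,\Ent(F)
\end{equation}
for all $N$ and all densities $F$ with respect to $\mu^N$. Let $\tau$ be the half-life of the entropy, that is, the first time at which $P_t$ divides all entropies by at least $2$. For every ergodic diffusion semigroup we prove in Theorem~\ref{thm-main} that
$$
\frac\tau6\le C_T\le\frac{3\tau}2 .
$$
Neither curvature bounds, nor reversibility, nor ellipticity are needed. Moreover \eqref{talT} implies
\begin{equation}\label{decay}
\Ent(P_tf)\le19\Big(1+\frac{t^2}{C^2}\Big)e^{-t/C}\,\Ent(f),
\end{equation}
so that it gives back the exact exponential rate of \eqref{lsi}.

The theorem also contains a converse to the Herbst argument, which can be stated without $T_2$. On a manifold, $C_T$ is exactly the best constant $C$ such that, for all $N$, all $\lambda\in\R$ and all vector fields $Z$ on the $N$-fold product,
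$$
|Z|\le1\quad\text{and}\quad Lu=\mathrm{div}_{\mu^N}Z\qquad\Longrightarrow\qquad\int e^{\lambda u}\,d\mu^N\le e^{C\lambda^2},
$$
where $u$ is the centred solution. Restricting $Z$ to gradient fields gives the usual concentration property, hence \eqref{talW}. Under $\mathrm{Ric}+\nabla^2V\ge-K$, the best constant $C_{LS}$ in \eqref{lsi} satisfies
$$
C_T\le C_{LS}\le\frac{e^{12KC_T}-1}{K},
$$
with no restriction on $KC_T$. Some assumption is needed for this last step, as we show by an example.

Several ingredients are borrowed. The idea of testing a dimension-free inequality on independent samples is that of \cite{Gozlan}, and the bound of a transportation distance by the length of the flow is that of \cite{OV,BGG}. The dual formulation follows \cite{BG}, and one step of Lemma~\ref{lem-real} is the classical argument of Datko \cite{Datko}. The new points are the matching lower bound in \eqref{railway} and the passage from a bound on lengths to the rate \eqref{decay}.

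\medskip

Section~\ref{sec-ou} shows the mechanism on an explicit Gaussian computation. Section~\ref{sec-def} sets the framework and gives two elementary bounds on $T_2$. The high-dimensional limit is computed in Section~\ref{sec-tree}. Section~\ref{sec-main} contains the main theorem, its consequence for the logarithmic Sobolev inequality, and examples. Section~\ref{sec-chain} deals with Markov chains. We do not know whether the polynomial factor in \eqref{decay} is optimal, and we have not tried to optimize the numerical constants.

\section{The Ornstein--Uhlenbeck semigroup}\label{sec-ou}

This section is not used in the sequel. Let $\gamma$ be the standard Gaussian measure on $\R^d$, let $L=\Delta-x\cdot\nabla$, and let $e_a(x)=e^{a\cdot x-|a|^2/2}$ be the density of the translate of $\gamma$ by $a$. Since $P_te_a=e_{e^{-t}a}$, the equation $LH=e_a-e_b$ is solved by
$$
H_{a,b}=-\int_0^1(e_{sa}-e_{sb})\,\frac{ds}s,\qquad\nabla H_{a,b}=b\,m_b-a\,m_a,\qquad m_a=\int_0^1e_{sa}\,ds .
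$$
Integrating in $s$ the constraint $\partial_s\rho_s+Lh_s=0$ shows that $\int|\nabla H_{a,b}|\,d\gamma$ is a lower bound for the $T_2$ distance between the two translates (see Lemma~\ref{lem-bounds}).

\begin{prop}
If $a,b\ne0$ and $a/|a|\ne b/|b|$, then
$$
\lim_{R\to\infty}\frac1R\int|\nabla H_{Ra,Rb}|\,d\gamma=|a|+|b| .
$$
\end{prop}

\begin{proof}
The measure $m_{Ra}\gamma$ is the law of $G+RSa$, where $G$ has law $\gamma$ and $S$ is independent and uniform on $[0,1]$. Hence the half-space $A=\{x:\ x\cdot(a/|a|-b/|b|)>0\}$ has measure tending to $1$ under $m_{Ra}\gamma$, and to $0$ under $m_{Rb}\gamma$. The result follows from the triangle inequality on $A$ and on its complement.
\end{proof}

For $R=\sqrt N$ this is, up to a rotation, the situation of the $N$-fold tensor powers of $e_a$ and $e_b$. Their Wasserstein distance is only $\sqrt N\,|a-b|$. The flux $\nabla H$ cannot take this shortcut: it is a superposition of fluxes carried by the two trajectories, and these have almost disjoint supports, so that they do not cancel. We shall see that the law of large numbers produces the same effect for all semigroups.

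\section{The Markov transportation distance}\label{sec-def}

\subsection{Setting and examples}

Let $\mu$ be a probability measure on a Polish space $E$. Let $(P_t)_{t\ge0}$ be a semigroup of Markov kernels which leaves $\mu$ invariant and is strongly continuous on $L^2(\mu)$. We let it act on densities, so that for a non-reversible process it is the adjoint of the transition semigroup. The domain $\cD(L)$ of its generator carries the graph norm. We assume throughout that

\begin{enumerate}[(a)]
\item the semigroup is \emph{ergodic}: $P_tf\to\int f\,d\mu$ in $L^2(\mu)$ for all $f\in L^2(\mu)$;
\item some algebra $\cA\subset\cD(L)$ of bounded functions, containing the constants, is a core for $L$.
\end{enumerate}

By (a), the kernel of $L$ consists of the constants. On $\cA$ we set $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$ and $\Gamma(f)=\Gamma(f,f)$. Since $\Gamma(f)\ge0$ and $\int\Gamma(f)\,d\mu=-\int fLf\,d\mu$, the form $\Gamma$ extends to a continuous map $\cD(L)\times\cD(L)\to L^1(\mu)$, with the same two properties.

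We denote by $\cF$ the set of probability densities in $\cD(L)$ which are bounded above and below by positive constants. It is stable under $P_t$. For $f\in\cF$ we write $f_t=P_tf$, $f_\infty=1$ and $I(f)=\int\Gamma(f)/f\,d\mu$. The map $t\mapsto I(f_t)$ is continuous, and $\Ent(f_t)\to0$ by (a).

The semigroup is a \emph{diffusion} if $\Gamma(f,gh)=g\Gamma(f,h)+h\Gamma(f,g)$ on $\cA$. In this case $-\int\psi(f)Lf\,d\mu=\int\psi'(f)\Gamma(f)\,d\mu$ for $f\in\cA$ and $\psi$ a polynomial. By approximation this extends to $f\in\cD(L)$ and $\psi$ of class $C^1$ with bounded derivative. Hence
\begin{equation}\label{bruijn}
\frac d{dt}\Ent(f_t)=-I(f_t),\qquad f\in\cF .
\end{equation}

The semigroup $P_t^{\otimes N}$ on $(E^N,\mu^N)$ satisfies the same assumptions, with the core $\cA^{\otimes N}$, and it is a diffusion if $P_t$ is. We keep the letters $P_t,L,\Gamma,I,\Ent$ on $E^N$, and write $\cF_N$ for the corresponding set of densities. There $\Gamma$ is the sum of the carr\'es du champ in each variable, and $I$ and $\Ent$ are additive on tensor products.

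Let $L^2_0$ be the space of centred functions. We say that the semigroup \emph{decays in $L^2$} if $\|P_t\|_{L^2_0\to L^2_0}$ tends to $0$, necessarily at an exponential rate. In that case we let $\kappa=\int_0^\infty\|P_t\|_{L^2_0\to L^2_0}\,dt$. The space $L^2_0(\mu^N)$ is an orthogonal sum of tensor powers of $L^2_0(\mu)$, so this norm is the same on $E^N$. Therefore, for all $N$ and $g\in L^2_0(\mu^N)$, the function $H=-\int_0^\infty P_tg\,dt$ satisfies
\begin{equation}\label{green}
LH=g,\qquad\int\Gamma(H)\,d\mu^N\le\kappa\,\|g\|_2^2 .
\end{equation}

The main example is $L=\Delta-\nabla V\cdot\nabla$ on a complete connected manifold, with $V$ smooth and $\cA=C_c^\infty+\R$. Another one is the kinetic Fokker--Planck operator
$$
L=\Delta_v-v\cdot\nabla_v-v\cdot\nabla_x+\nabla V(x)\cdot\nabla_v
$$
on $\R^{2d}$, for which $\Gamma(f)=|\nabla_vf|^2$ (see \cite{HN,Villani}). Irreducible finite Markov chains also satisfy (a) and (b), but they are not diffusions.

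\subsection{Definitions}

\begin{defi}\label{def-T2}
An \emph{admissible path} from $f$ to $g$ in $\cF$ is a piecewise continuous map $h:[0,1]\to\cD(L)$ such that $\rho_s=f-\int_0^sLh_r\,dr$ belongs to $\cF$ for all $s$, and $\rho_1=g$. We denote by $T_2^2(f,g)\in[0,\infty]$ the infimum of $\int_0^1\int\Gamma(h_s)/\rho_s\,d\mu\,ds$ over these paths.
\end{defi}

From now on we omit the reference measure in $T_2$. Reversal and concatenation of paths show that $T_2$ is symmetric and satisfies the triangle inequality. In \cite{BGG} the space is a compact manifold and paths are smooth. For smooth densities, Lemma~\ref{lem-bounds} and Theorem~\ref{thm-tree} hold with that definition too, by the same proofs.

\begin{defi}
A \emph{unit field} is a linear form $\Lambda$ on $\cD(L)$ such that $|\Lambda(h)|\le\int\sqrt{\Gamma(h)}\,d\mu$ for all $h$. A \emph{potential} of $\Lambda$ is a function $u\in L^2_0$ such that $\Lambda(h)=\int u\,Lh\,d\mu$ for all $h\in\cD(L)$.
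\end{defi}

A potential is unique by ergodicity. In the manifold example, the Hahn--Banach theorem shows that unit fields are the forms $\Lambda(h)=-\int Z\cdot\nabla h\,d\mu$, where $Z$ is a measurable vector field with $|Z|\le1$. The potential is then the centred solution of $Lu=\mathrm{div}_\mu Z$. A centred $1$-Lipschitz function $u\in L^2(\mu)$ is the potential of $Z=\nabla u$. In the kinetic example the equation is $L^*u=\nabla_v\cdot Z-v\cdot Z$.

\subsection{Two bounds}

\begin{lem}\label{lem-bounds}
Let $f,g\in\cF$.
\begin{enumerate}[(i)]
\item If $H\in\cD(L)$ and $LH=f-g$, then $\int\sqrt{\Gamma(H)}\,d\mu\le T_2(f,g)$.
\item For $T<\infty$ we have $T_2(f,f_T)\le\int_0^T\sqrt{I(f_t)}\,dt$. If the semigroup decays in $L^2$, this also holds for $T=\infty$, and the integral is finite.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For an admissible path, $H-\int_0^1h_s\,ds$ lies in the kernel of $L$, so it is constant. Hence $\sqrt{\Gamma(H)}\le\int_0^1\sqrt{\Gamma(h_s)}\,ds$. We conclude by the Cauchy--Schwarz inequality, since each $\rho_s$ is a probability density.

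(ii) For $s<t$, the path $h_r=-(t-s)f_{s+r(t-s)}$ gives $T_2^2(f_s,f_t)\le(t-s)\int_s^tI(f_r)\,dr$. The bound for finite $T$ follows by summing over finer and finer subdivisions of $[0,T]$.

Now assume decay in $L^2$, and let $f\ge\eta>0$. The linear path from $f_T$ to $1$ and \eqref{green} give $T_2^2(f_T,1)\le\kappa\|f_T-1\|_2^2/\eta$, which tends to $0$. Finally
$$
\int_k^{k+1}I(f_t)\,dt\le\frac1\eta\int_k^{k+1}\!\!\int\Gamma(f_t)\,d\mu\,dt\le\frac{\|f_k-1\|_2^2}{2\eta}
$$
decays exponentially in $k$, so $\sqrt{I(f_t)}$ is integrable.
\end{proof}

\section{The high-dimensional limit}\label{sec-tree}

The diffusion property is not used in this section. For $f,g\in\cF$, the maps $t\mapsto f_t$ and $t\mapsto g_t$ are continuous from $[0,\infty]$ to $L^2(\mu)$, and they agree at infinity. So there is a smallest $a\in[0,\infty]$ such that $f_a$ belongs to $\{g_t:\ t\in[0,\infty]\}$, and then a smallest $b\in[0,\infty]$ such that $g_b=f_a$. We define
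$$
d(f,g)=\int_0^a\sqrt{I(f_t)}\,dt+\int_0^b\sqrt{I(g_t)}\,dt .
$$
This is the length distance on the tree formed by the trajectories of the semigroup.

\begin{thm}\label{thm-tree}
Let $f,g\in\cF$. Assume that $a$ and $b$ are finite, or that the semigroup decays in $L^2$. Then the equation $LH_N=f^{\otimes N}-g^{\otimes N}$ has a solution on $E^N$, and
$$
\lim_{N\to\infty}\frac1{\sqrt N}\int\sqrt{\Gamma(H_N)}\,d\mu^N=\lim_{N\to\infty}\frac1{\sqrt N}\,T_2(f^{\otimes N},g^{\otimes N})=d(f,g).
$$
In particular, for $g=f_T$ with $T<\infty$, both limits are equal to $\int_0^T\sqrt{I(f_t)}\,dt$, with no further assumption.
\end{thm}

\begin{proof}
Since $I(f_t^{\otimes N})=NI(f_t)$, Lemma~\ref{lem-bounds} and the triangle inequality give
$$
\int\sqrt{\Gamma(H_N)}\,d\mu^N\le T_2(f^{\otimes N},g^{\otimes N})\le\sqrt N\,d(f,g)<\infty .
$$
For the lower bound we construct a unit field on $E^N$ which follows the two trajectories.

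\medskip

\emph{Step 1: cutting the trajectories.} Let $S$ be the disjoint union of $[0,a)$ and $[0,b)$. We set $p_\sigma=f_\sigma$ and $\ep_\sigma=1$ on the first interval, and $p_\sigma=g_\sigma$ and $\ep_\sigma=-1$ on the second one. A trajectory which takes a value twice is periodic from then on, so this value is $1$ by ergodicity. Together with the minimality of $a$ and $b$, this shows that $\sigma\mapsto p_\sigma$ is injective and never takes the value $1$. Let
$$
\gamma_{\sigma,\sigma'}=\frac{\Gamma(p_\sigma,p_{\sigma'})}{p_\sigma\,p_{\sigma'}},\qquad
q(\sigma,\sigma')=\frac{\int\gamma_{\sigma,\sigma'}\,p_\sigma\,d\mu}{\big(\int\gamma_{\sigma',\sigma'}\,p_\sigma\,d\mu\big)^{1/2}},
$$
the second quantity being defined when $I(p_{\sigma'})>0$. The map $\sigma\mapsto p_\sigma$ is continuous in $\cD(L)$, and the $p_\sigma$ are uniformly bounded above and below. Hence $q$ is continuous. Moreover $|q(\sigma,\sigma')|\le\sqrt{I(p_\sigma)}$ by the Cauchy--Schwarz inequality, and $q(\sigma,\sigma)=\sqrt{I(p_\sigma)}$.

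Fix $\delta>0$. By uniform continuity of $q$ on compact sets, there are disjoint compact intervals $J_1,\dots,J_k\subset\{\sigma\in S:\ I(p_\sigma)>0\}$ and points $\sigma_j\in J_j$ such that
\begin{equation}\label{intervals}
\sum_{j=1}^k\int_{J_j}q(\sigma,\sigma_j)\,d\sigma\ge d(f,g)-\delta,\qquad\text{and hence}\qquad\int_{S\setminus\bigcup J_j}\sqrt{I(p_\sigma)}\,d\sigma\le\delta .
\end{equation}

\emph{Step 2: typical sets.} The sets $K_0=\{1\}$ and $K_j=\{p_\sigma:\ \sigma\in J_j\}$ are disjoint compact subsets of $L^2(\mu)$. Two distinct bounded densities $p,p'$, and all nearby pairs, are separated by integration against $p-p'$. So, by compactness, there is a bounded map $\Psi:E\to\R^m$ such that $p\mapsto\int\Psi p\,d\mu$ sends $K_0,\dots,K_k$ to disjoint compact sets. We choose disjoint open neighbourhoods $U_0,\dots,U_k$ of these sets and let
$$
A_j=\Big\{x\in E^N:\ \frac1N\sum_{i=1}^N\Psi(x_i)\in U_j\Big\}.
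$$
Write $\Phi_\sigma=p_\sigma^{\otimes N}$. For $\sigma\in J_j$, the law of large numbers shows that the measure of $A_j$ under $\Phi_\sigma\mu^N$ tends to $1$. By the Hoeffding inequality, there is $c>0$ such that, for all $N$,
\begin{equation}\label{rare}
\mu^N(A_1\cup\dots\cup A_k)\le2m\,e^{-cN}.
\end{equation}

\emph{Step 3: the field.} With the convention $0/0=0$, let
$$
\Lambda_j(h)=\int_{A_j}\frac{\Gamma(h,\Phi_{\sigma_j})}{\sqrt{\Gamma(\Phi_{\sigma_j})}}\,d\mu^N,\qquad\Lambda=-\sum_{j=1}^k\ep_{\sigma_j}\Lambda_j .
$$
The $A_j$ are disjoint, so $|\Lambda(h)|\le\int_{A_1\cup\dots\cup A_k}\sqrt{\Gamma(h)}\,d\mu^N$. In particular $\Lambda$ is a unit field, and
\begin{equation}\label{dom}
|\Lambda(\Phi_\sigma)|\le\sqrt{N\,I(p_\sigma)},\qquad\sigma\in S.
\end{equation}
Since $\Gamma(\Phi_\sigma,\Phi_{\sigma'})=\Phi_\sigma\Phi_{\sigma'}\sum_i\gamma_{\sigma,\sigma'}(x_i)$, we have
$$
\frac{\Lambda_j(\Phi_\sigma)}{\sqrt N}=\int_{A_j}Y_N\,\Phi_\sigma\,d\mu^N,\qquad Y_N=\frac{\frac1N\sum_i\gamma_{\sigma,\sigma_j}(x_i)}{\big(\frac1N\sum_i\gamma_{\sigma_j,\sigma_j}(x_i)\big)^{1/2}} .
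$$
Under $\Phi_\sigma\mu^N$, the variable $Y_N$ tends to $q(\sigma,\sigma_j)$ in probability. It is bounded in $L^2$, because $Y_N^2\le\frac1N\sum_i\gamma_{\sigma,\sigma}(x_i)$, which has mean $I(p_\sigma)$. By Step 2 we obtain
\begin{equation}\label{lln}
-\ep_\sigma\,\frac{\Lambda(\Phi_\sigma)}{\sqrt N}\longrightarrow q(\sigma,\sigma_j),\qquad\sigma\in J_j .
\end{equation}

\emph{Step 4: conclusion.} For $T<\infty$, let $S_T\subset S$ be the set of parameters at most $T$. We take $T$ so large that $S_T$ contains all the $J_j$, and we distinguish two cases.

If $a$ and $b$ are finite, we also require $T\ge\max(a,b)$, and we set $R_N=0$.

Otherwise $f_a=g_b=1$ and the semigroup decays in $L^2$. We then also require that $\|f_T\|_2$ and $\|g_T\|_2$ be smaller than $e^{c/2}$, which is possible since they tend to $1$. We let $R_N$ be the solution of $LR_N=f_T^{\otimes N}-g_T^{\otimes N}$ given by \eqref{green}. By \eqref{rare} and the Cauchy--Schwarz inequality,
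$$
|\Lambda(R_N)|\le\sqrt{2m\kappa}\;e^{-cN/2}\big(\|f_T\|_2^N+\|g_T\|_2^N\big)\longrightarrow0 .
$$

In both cases the function
$$
H_N=R_N-\int_{S_T}\ep_\sigma\Phi_\sigma\,d\sigma
$$
solves $LH_N=f^{\otimes N}-g^{\otimes N}$, and any other solution differs from it by a constant. The form $\Lambda$ is continuous on $\cD(L)$, so it commutes with the integral. By \eqref{dom}, \eqref{lln}, dominated convergence and \eqref{intervals},
$$
\liminf_{N\to\infty}\frac1{\sqrt N}\int\sqrt{\Gamma(H_N)}\,d\mu^N\ge\liminf_{N\to\infty}\frac{\Lambda(H_N)}{\sqrt N}\ge d(f,g)-2\delta .
$$
As $\delta$ is arbitrary, the limits are proved.

Finally let $g=f_T$. Then $b=0$, and $a$ is the minimum of $T$ and of the first time at which $f_t=1$. After that time $I(f_t)$ vanishes, which gives the last assertion.
\end{proof}

\begin{rem}
In the reversible case $P_t$ is injective. Two trajectories then meet in finite time only if one starts on the other, and \eqref{railway} follows. By contrast $W_2(f^{\otimes N},g^{\otimes N})=\sqrt N\,W_2(f,g)$. The superadditivity proved in \cite[Section 3.3]{BGG} is therefore far from being an equality.
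\end{rem}

\section{The converse to the Otto--Villani theorem}\label{sec-main}

\subsection{Transportation, concentration and entropy decay}

The half-life of the entropy is
$$
\tau=\inf\big\{t>0:\ \Ent(P_tf)\le\tfrac12\Ent(f)\ \text{ for all }f\in\cF\big\}\in[0,\infty].
$$
It is finite if and only if $\Ent(P_tf)\le Ae^{-ct}\Ent(f)$ for some constants $A,c>0$. It is defined on $E$ alone, with no reference to products.

\begin{thm}\label{thm-main}
Let $(P_t)_{t\ge0}$ be a diffusion semigroup as in Section~\ref{sec-def}, and let $C>0$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item For all $N$ and $F\in\cF_N$, $\ T_2^2(F,1)\le4C\,\Ent(F)$.
\item For all $N$, every unit field on $E^N$ has a potential $u$, and $\int e^{\lambda u}\,d\mu^N\le e^{C\lambda^2}$ for all $\lambda\in\R$.
\item There is $M$ such that, for all $N$, every unit field on $E^N$ has a potential $u$, and $\mu^N(|u|\ge r)\le Me^{-r^2/(4C)}$ for all $r\ge0$.
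\item For all $N$ and $F\in\cF_N$, $\ \big(\int_0^\infty\sqrt{I(P_tF)}\,dt\big)^2\le4C\,\Ent(F)$.
\end{enumerate}
They imply the decay estimate \eqref{decay} for all $t\ge0$ and all densities $f$ with finite entropy. The infimum $C_T\in[0,\infty]$ of the constants for which they hold satisfies
$$
\frac\tau6\le C_T\le\frac{3\tau}2 .
$$
\end{thm}

A bound on the length of one trajectory does not force the entropy to decay, since the entropy may stay almost constant for a long time and then drop quickly. Products rule this out, because each factor can be started at a different time. This is the content of the next lemma.

\begin{lem}\label{lem-real}
Let $\phi$ be a nonincreasing $C^1$ function on $[0,\infty)$ which tends to $0$, and let $\psi=-\phi'$. Assume that, for all $k$ and all $s_1,\dots,s_k\ge0$,
$$
\Big(\int_0^\infty\Big(\sum_{j=1}^k\psi(t+s_j)\Big)^{1/2}dt\Big)^2\le4C\sum_{j=1}^k\phi(s_j).
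$$
Then $\phi(6C)\le\phi(0)/2$, and $\phi(t)\le19\,(1+t^2/C^2)\,e^{-t/C}\phi(0)$ for all $t\ge0$.
\end{lem}

\begin{proof}
We may assume $\phi(0)>0$. The hypothesis is also satisfied by all the shifts $\phi(t+\cdot)$. By repeating the $s_j$ and by homogeneity, it extends to sums with nonnegative rational weights. Riemann sums and Fatou's lemma then give
\begin{equation}\label{mix}
\Big(\int_0^\infty\Big(\int_0^\ell w(s)\psi(t+s)\,ds\Big)^{1/2}dt\Big)^2\le4C\int_0^\ell w(s)\phi(s)\,ds
\end{equation}
for continuous $w\ge0$ and $\ell<\infty$, and for $\ell=\infty$ by monotone convergence.

\medskip

\emph{A first bound.} Take $w=1$ and $\ell<\infty$. Since $\sqrt{x-y}\ge\sqrt x-\sqrt y$ and $\phi$ tends to $0$,
$$
\int_0^\infty\sqrt{\phi(t)-\phi(t+\ell)}\,dt\ge\int_0^\ell\sqrt{\phi(t)}\,dt .
$$
The right-hand side of \eqref{mix} is at most $4C\sqrt{\phi(0)}\int_0^\ell\sqrt\phi$. Hence $\ell\sqrt{\phi(\ell)}\le\int_0^\ell\sqrt\phi\le4C\sqrt{\phi(0)}$. For $\ell=6C$ this is the first claim. Applying it to the shifts shows that $\phi$ decays exponentially.

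\medskip

\emph{An a priori estimate.} Let $0<r<1/C$ be such that $B(r)=\int_0^\infty e^{rs}\phi(s)\,ds$ is finite, and define $z>0$ by $rB(r)=z^2\phi(0)$. An integration by parts gives $\int_0^\infty e^{rs}\psi(s)\,ds=(1+z^2)\phi(0)$. Since $\int_0^te^{rs}\psi(s)\,ds\le e^{rt}\phi(0)$, we get
$$
\int_0^\infty e^{rs}\psi(t+s)\,ds=e^{-rt}\int_t^\infty e^{rs}\psi(s)\,ds\ge\phi(0)\big((1+z^2)e^{-rt}-1\big)_+ .
$$
Moreover
$$
\int_0^\infty\big((1+z^2)e^{-rt}-1\big)_+^{1/2}dt=\frac2r\int_0^z\frac{y^2}{1+y^2}\,dy=\frac2r\,(z-\arctan z).
$$
So \eqref{mix}, with $w(s)=e^{rs}$ and $\ell=\infty$, yields $z-\arctan z\le\sqrt{rC}\,z$. As $\arctan z\le\pi/2$, this gives
\begin{equation}\label{apriori}
rB(r)\le\beta(r)\,\phi(0),\qquad\beta(r)=\frac{\pi^2}{4\,(1-\sqrt{rC})^2}.
\end{equation}

\emph{The rate.} Let $r_0=\sup\{r:\ B(r)<\infty\}$, which is positive by the first bound, and suppose that $r_0<1/C$. We apply \eqref{apriori} to the shifts of $\phi$ and let $r$ increase to $r_0$. The function $G(t)=\int_t^\infty e^{r_0s}\phi(s)\,ds$ is thus finite, and
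$$
r_0\,G(t)\le\beta(r_0)\,e^{r_0t}\phi(t)=-\beta(r_0)\,G'(t).
$$
So $G$ decays exponentially, and $B(r_0+\ep)=G(0)+\ep\int_0^\infty e^{\ep t}G(t)\,dt$ is finite for small $\ep>0$. This contradicts the definition of $r_0$.

Hence \eqref{apriori} holds for all $r\in(0,1/C)$, and
$$
e^{rt}\phi(t)\le\int_t^\infty e^{rs}\psi(s)\,ds\le(1+\beta(r))\,\phi(0).
$$
For $t>C$ we choose $\sqrt{rC}=1-C/t$. Then $rt\ge t/C-2$ and $\beta(r)=\pi^2t^2/(4C^2)$, and the second claim follows since $e^2\pi^2/4<19$. For $t\le C$ it is trivial.
\end{proof}

We also need the tensorization of entropy contraction. It is classical (see \cite{AG}), and we recall the proof.

\begin{lem}\label{lem-tensor}
Let $t>0$ and $\eta>0$ be such that $\Ent(P_tf)\le\eta\,\Ent(f)$ for all $f\in\cF$. Then the same inequality holds for all densities with finite entropy on $E^N$, for all $N$.
\end{lem}

\begin{proof}
A density $f$ with finite entropy is a limit in $L^1$ of densities $f_n\in\cF$ with $\limsup\Ent(f_n)\le\Ent(f)$: one truncates, normalizes, and applies $\ep^{-1}\int_0^\ep P_s\,ds$. By lower semicontinuity of the entropy, the inequality extends to $f$.

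We now argue by induction on $N$. Write a density on $E\times E^{N-1}$ as $F(x,y)=f(x)F_x(y)$, where $f$ is the first marginal, so that $\Ent(F)=\Ent(f)+\int\Ent(F_x)f(x)\,d\mu(x)$. The first marginal of $P_tF$ is $P_tf$. Its conditional density at $x$ is the mixture of the densities $P_tF_{x'}$ with the weights $f(x')P_t(x,dx')/P_tf(x)$. By convexity of the entropy and invariance of $\mu$,
$$
\Ent(P_tF)\le\Ent(P_tf)+\int\Ent(P_tF_x)\,f(x)\,d\mu(x)\le\eta\,\Ent(F).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Consequences of (iv).} Let $f\in\cF$. By \eqref{bruijn}, assertion (iv) for $F=f_{s_1}\otimes\dots\otimes f_{s_k}$ is exactly the hypothesis of Lemma~\ref{lem-real} for $\phi(t)=\Ent(f_t)$. Together with Lemma~\ref{lem-tensor}, this gives \eqref{decay} and
\begin{equation}\label{half}
\Ent(P_{6C}f)\le\tfrac12\Ent(f).
\end{equation}
In particular $\tau\le6C$. Taking $f=1+\ep g$ in \eqref{half}, with $g$ bounded and centred, and letting $\ep\to0$, we get $\|P_{6C}\,g\|_2^2\le\frac12\|g\|_2^2$. So the semigroup decays in $L^2$.

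\medskip

\emph{(iv) implies (i).} This is now Lemma~\ref{lem-bounds}(ii) on $E^N$, with $T=\infty$.

\medskip

\emph{(i) implies (iv).} Let $F\in\cF_N$ and $T<\infty$. The triangle inequality and (i) on $E^{Nk}$ give
$$
T_2(F^{\otimes k},F_T^{\otimes k})\le2\sqrt{Ck}\,\Big(\sqrt{\Ent(F)}+\sqrt{\Ent(F_T)}\Big).
$$
We divide by $\sqrt k$ and apply Theorem~\ref{thm-tree} with base space $E^N$. This gives
\begin{equation}\label{finiteT}
\int_0^T\sqrt{I(F_t)}\,dt\le2\sqrt C\,\Big(\sqrt{\Ent(F)}+\sqrt{\Ent(F_T)}\Big),
\end{equation}
and (iv) follows as $T\to\infty$.

\medskip

\emph{(iv) implies (ii).} Let $\Lambda$ be a unit field on $E^N$. By \eqref{green}, the form $g\mapsto\Lambda(L^{-1}g)$ is continuous on $L^2_0(\mu^N)$. It is thus represented by some $u\in L^2_0(\mu^N)$, which is a potential of $\Lambda$. For $F\in\cF_N$ and $LH=F-1$, Lemma~\ref{lem-bounds}(i) and (i) give
$$
\Big|\int uF\,d\mu^N\Big|=|\Lambda(H)|\le T_2(F,1)\le2\sqrt{C\,\Ent(F)} .
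$$
Hence $\lambda\int uF\,d\mu^N-\Ent(F)\le C\lambda^2$. By regularization as in Lemma~\ref{lem-tensor}, this holds for all densities $F$ which are bounded above and below. The supremum of the left-hand side over these densities is $\log\int e^{\lambda u}\,d\mu^N$.

\medskip

\emph{(ii) implies (iii)} with $M=2$, by the Markov inequality.

\medskip

\emph{(iii) implies (iv).} Let $C'>C$. There is a constant $M'$, independent of the number of factors, such that all potentials of unit fields satisfy $\int e^{u^2/(4C')}\le M'$. By the entropy inequality, for any density $G$,
$$
\Big(\int uG\Big)^2\le\int u^2G\le4C'\big(\Ent(G)+\log M'\big).
$$
Let $F\in\cF_N$, let $T<\infty$, and let $H$ solve $LH=F^{\otimes k}-F_T^{\otimes k}$ on $E^{Nk}$. Let $u$ be the potential of the unit field $h\mapsto\int\Gamma(h,H)/\sqrt{\Gamma(H)}\,d\mu^{Nk}$. Then
\begin{align*}
\int\sqrt{\Gamma(H)}\,d\mu^{Nk}&=\int u\,\big(F^{\otimes k}-F_T^{\otimes k}\big)\,d\mu^{Nk}\\
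&\le2\sqrt{C'}\,\Big(\sqrt{k\,\Ent(F)+\log M'}+\sqrt{k\,\Ent(F_T)+\log M'}\Big).
\end{align*}
By Theorem~\ref{thm-tree} we obtain \eqref{finiteT} with $C'$ in place of $C$. It remains to let $T\to\infty$ and $C'\to C$.

\medskip

\emph{The bound $C_T\le3\tau/2$.} Let $t>\tau$ and $F\in\cF_N$, and set $\phi_k=\Ent(P_{kt}F)$. By Lemma~\ref{lem-tensor}, $\phi_k\le2^{-k}\phi_0$. A summation by parts gives
$$
\sum_{k\ge0}2^{k/2}(\phi_k-\phi_{k+1})=\phi_0+(1-2^{-1/2})\sum_{k\ge1}2^{k/2}\phi_k\le(1+2^{-1/2})\,\phi_0 .
$$
By \eqref{bruijn} and the Cauchy--Schwarz inequality, used twice,
$$
\Big(\int_0^\infty\!\sqrt{I(F_s)}\,ds\Big)^2\le t\Big(\sum_{k\ge0}\sqrt{\phi_k-\phi_{k+1}}\Big)^2\le t\,(2+\sqrt2)(1+2^{-1/2})\,\phi_0\le6t\,\phi_0 .
$$
This is (iv) with $C=3t/2$.
\end{proof}

\begin{rem}
For the kinetic Fokker--Planck equation, $\Gamma$ does not control the position, and no inequality $\Ent\le C\,I$ can hold. Sufficient conditions for $\tau<\infty$ are given by the theory of hypocoercivity, see \cite{Villani} and the recent sharp estimate in \cite{Lu}. Theorem~\ref{thm-main} provides a necessary and sufficient condition, in terms of the stationary equation $L^*u=\nabla_v\cdot Z-v\cdot Z$ on products.
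\end{rem}

\subsection{The logarithmic Sobolev inequality}

Let $C_{LS}$ be the best constant $C$ such that $\Ent(f)\le C\,I(f)$ on $\cF$.

\begin{cor}\label{cor-lsi}
For every diffusion semigroup as in Section~\ref{sec-def}, $C_T\le C_{LS}$. If $L=\Delta-\nabla V\cdot\nabla$ on a complete connected manifold, and $\mathrm{Ric}+\nabla^2V\ge-K$ for some $K\ge0$, then
$$
C_T\le C_{LS}\le\frac{e^{12KC_T}-1}K,
$$
where the right-hand side is $12\,C_T$ if $K=0$. In this case the logarithmic Sobolev inequality is therefore equivalent to the existence of a constant $C$ in any one of the assertions (i) to (iv).
\end{cor}

\begin{proof}
If \eqref{lsi} holds, then $\Ent(P_tf)\le e^{-t/C}\Ent(f)$. By Lemma~\ref{lem-tensor} this holds on $E^N$, and so does \eqref{lsi}, by differentiation at $t=0$. As in \cite{OV}, the function $\phi(t)=\Ent(P_tF)$ then satisfies $\sqrt{-\phi'}\le-2\sqrt C\,(\sqrt\phi)'$ as long as it is positive. This integrates to (iv).

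Under the curvature bound we have $|\nabla P_tf|\le e^{Kt}P_t|\nabla f|$, see \cite[Section 3.2]{BGL}. Hence $I(P_tf)\le e^{2Kt}I(f)$ by the Cauchy--Schwarz inequality. For $C>C_T$, \eqref{half} and \eqref{bruijn} give
$$
\Ent(f)\le2\big(\Ent(f)-\Ent(P_{6C}f)\big)\le2\,I(f)\int_0^{6C}e^{2Kt}\,dt .\qedhere
$$
\end{proof}

The first inequality is the Otto--Villani theorem of \cite[Section 3.4]{BGG}, without the lower semicontinuity assumption made there. For the Ornstein--Uhlenbeck semigroup, $C_{LS}=1/2$ and the entropy of a translate decays like $e^{-2t}$. So $C_T=1/2$, and the exponential rate in \eqref{decay} is optimal.

\subsection{Two examples}

On a manifold, assertion (ii) applied to Lipschitz functions gives \eqref{talW}, by Gozlan's theorem \cite{Gozlan}. We thus have
$$
\text{logarithmic Sobolev inequality}\ \Longrightarrow\ C_T<\infty\ \Longrightarrow\ \text{Talagrand inequality for }W_2 .
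$$
Both implications are strict, already on the real line. In the two examples below, $V$ is smooth, even and nondecreasing on $[0,\infty)$, with $\int e^{-V}=1$.

\medskip

\emph{The inequality for $W_2$ does not imply $C_T<\infty$.} Choose disjoint intervals $[a_k,ka_k]$, $k\ge4$, with $a_k\ge1$ tending to infinity. Choose $V$ such that $V'(x)\ge x$ for $x\ge0$, with equality on these intervals, and so steep between them that $V(a_k)\ge k^3a_k^2$. The condition $xV'(x)\ge x^2$ implies \eqref{talW} for some $C$, by \cite[Section 2]{CGW}.

Let $f^{(k)}$ be the normalized indicator function of $[ka_k/2,ka_k/2+1]$. Then
$$
\Ent(f^{(k)})\le V(a_k)+k^2a_k^2=(1+o(1))\,V(a_k).
$$
In $[a_k,ka_k]$ the diffusion is an Ornstein--Uhlenbeck process. So for fixed $t$, starting from $f^{(k)}\mu$, it stays in this interval up to time $t$ with a probability $\pi_k$ tending to $1$. Since $\mu([a_k,\infty))\le e^{-V(a_k)}$, we get $\Ent(P_tf^{(k)})\ge\pi_kV(a_k)-\log2$. Hence $\tau=\infty$ and $C_T=\infty$.

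On the line every vector field is a gradient, so (ii) does hold here for $N=1$. The products cannot be dispensed with in Theorem~\ref{thm-main}.

\medskip

\emph{The condition $C_T<\infty$ does not imply \eqref{lsi}.} Let $J_k=[4k,4k+2/k]$ for $k\ge1$. Choose $V$ constant on the middle half of each $J_k$, and such that $V'(x)\ge x^2$ on $[1,\infty)\setminus\bigcup J_k$. A tent function $g$ on the middle half of $J_k$, with $\int g^2d\mu=1$, satisfies $\int g'^2d\mu=12k^2$ and $\Ent(g^2)\ge V(4k)$. As $V(4k)$ grows at least like $k^3$, \eqref{lsi} fails.

On the other hand, the mean hitting time of $0$, from any starting point, is at most
$$
\iint_{0<x<y}e^{V(x)-V(y)}\,dx\,dy .
$$
This integral is finite. Indeed, for $x\ge1$ the integral over $y\notin\bigcup J_k$ is at most $x^{-2}$, and the region $y\in J_k$ contributes $O(k^{-2})$. It follows that $P_t(x,\cdot)$ tends to $\mu$ in total variation, uniformly in $x$. For large $t$ the Dobrushin coefficient of $P_t$ is thus at most $1/2$. This coefficient bounds the contraction of the entropy \cite{DLM}, so $\tau<\infty$ and $C_T<\infty$.

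The curvature bound therefore cannot be removed from Corollary~\ref{cor-lsi}.

\section{Markov chains versus diffusions}\label{sec-chain}

Theorem~\ref{thm-tree} holds for Markov chains, but \eqref{bruijn} does not. It is restored by using the logarithmic mean $\theta(a,b)=(a-b)/(\log a-\log b)$, as in \cite{Maas,Mielke}.

Let $L$ generate an irreducible chain on a finite set $E$, reversible with respect to $\mu$. For antisymmetric functions $Z,Z'$ on $E\times E$, and with $\nabla h(x,y)=h(y)-h(x)$, let
\begin{align*}
\langle Z,Z'\rangle&=\frac12\sum_{x\ne y}\mu(x)L(x,y)\,Z(x,y)Z'(x,y),\\
\|Z\|_\rho^2&=\frac12\sum_{x\ne y}\mu(x)L(x,y)\,Z(x,y)^2\,\theta(\rho(x),\rho(y)).
\end{align*}
We define $\widetilde T_2$ as in Definition~\ref{def-T2}, with $\int\Gamma(h)/\rho\,d\mu$ replaced by
$$
\frac12\sum_{x\ne y}\mu(x)L(x,y)\,\frac{(h(y)-h(x))^2}{\theta(\rho(x),\rho(y))}.
$$
In this section $I(f)=\langle\nabla\log f,\nabla f\rangle$, which is the value of this expression at $h=\rho=f$. With this notation \eqref{bruijn} holds, and $I$ is additive on products. The distance $\widetilde T_2$ dominates that of \cite{Maas}, for which an Otto--Villani theorem is proved in \cite{EM}.

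\begin{thm}
For an irreducible reversible chain on a finite set, the inequality $\widetilde T_2^{\,2}(F,1)\le4C\,\Ent(F)$ holds for all $N$ and $F\in\cF_N$ if and only if assertion (iv) of Theorem~\ref{thm-main} holds. It implies \eqref{decay}, and its best constant lies between $\tau/6$ and $3\tau/2$.
\end{thm}

\begin{proof}
Lemma~\ref{lem-bounds}(ii) holds for $\widetilde T_2$ with the same proof, since $\theta(a,b)\ge\min(a,b)$. Lemmas~\ref{lem-real} and \ref{lem-tensor} are unchanged. So the proof of Theorem~\ref{thm-main} applies as soon as we show that, for $f\in\cF$ with $f\ne1$ and $T<\infty$,
\begin{equation}\label{chain}
\liminf_{N\to\infty}\frac1{\sqrt N}\,\widetilde T_2(f^{\otimes N},f_T^{\otimes N})\ge\int_0^T\sqrt{I(f_t)}\,dt .
\end{equation}
Let $F_t=f_t^{\otimes N}$. If $Z$ is antisymmetric on $E^N\times E^N$ and $\|Z\|_\rho\le1$ for all $\rho\in\cF_N$, the argument of Lemma~\ref{lem-bounds}(i) gives
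\begin{equation}\label{chaindual}
\widetilde T_2(F_0,F_T)\ge\int_0^T\langle Z,\nabla F_t\rangle\,dt,\qquad\text{and also}\qquad|\langle Z,\nabla F_t\rangle|\le\sqrt{N\,I(f_t)} .
\end{equation}

The function $\theta$ is concave, symmetric and $1$-homogeneous. Denoting by $\theta_1>0$ its first partial derivative, we have
\begin{equation}\label{tangent}
\theta(a,b)\le\theta_1(c,d)\,a+\theta_1(d,c)\,b,
\end{equation}
with equality at $(a,b)=(c,d)$. Consequently the function
$$
k_t(z)=\sum_{y\ne z}L(z,y)\,\theta_1(f_t(z),f_t(y))\,\big(\log f_t(y)-\log f_t(z)\big)^2
$$
satisfies $\int k_tf_t\,d\mu=I(f_t)$.

Here $t\mapsto f_t$ is injective and $I(f_t)>0$. Fix $\delta\in(0,1)$. We choose finitely many disjoint compact intervals $J_j\subset[0,T]$, outside which the integral of $\sqrt{I(f_t)}$ is at most $\delta$, and points $t_j\in J_j$. We set $I_j=I(f_{t_j})$, and we take the intervals so short that, for $t\in J_j$,
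$$
\int k_{t_j}f_t\,d\mu<(1+\delta)I_j,\qquad\langle\nabla\log f_{t_j},\nabla f_t\rangle\ge(1-\delta)\sqrt{I_j\,I(f_t)} .
$$
In the simplex of probability measures on $E$, let $U_j$ be disjoint open neighbourhoods of the sets $\{f_t\mu:\ t\in J_j\}$, such that $\int k_{t_j}d\nu<(1+\delta)I_j$ for $\nu\in U_j$. Let $A_j$ be the set of $x\in E^N$ whose empirical measure lies in $U_j$. If $x$ and $x'$ both belong to $A_j$ and differ only in coordinate $i$, we set
$$
Z(x,x')=\frac{\log f_{t_j}(x_i')-\log f_{t_j}(x_i)}{\sqrt{(1+\delta)NI_j}},
$$
and we let $Z=0$ on all other pairs. By \eqref{tangent}, with $c=f_{t_j}(x_i)$ and $d=f_{t_j}(x_i')$, and by reversibility,
$$
\|Z\|_\rho^2\le\sum_j\int_{A_j}\frac{\sum_ik_{t_j}(x_i)}{(1+\delta)NI_j}\,\rho(x)\,d\mu^N(x)\le1 .
$$

By antisymmetry, $\langle Z,\nabla F_t\rangle=-\int F_t(x)\sum_{x'}L(x,x')Z(x,x')\,d\mu^N(x)$, and the inner sum is $O(\sqrt N)$ uniformly in $x$. Let $t\in J_j$. With probability tending to $1$ under $F_t\mu^N$, the point $x$ and all its neighbours belong to $A_j$. The inner sum is then $\sum_i(L\log f_{t_j})(x_i)/\sqrt{(1+\delta)NI_j}$. By the law of large numbers,
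$$
\lim_{N\to\infty}\frac{\langle Z,\nabla F_t\rangle}{\sqrt N}=\frac{\langle\nabla\log f_{t_j},\nabla f_t\rangle}{\sqrt{(1+\delta)I_j}}\ge\frac{1-\delta}{\sqrt{1+\delta}}\,\sqrt{I(f_t)} .
$$
Now \eqref{chain} follows from \eqref{chaindual} by dominated convergence, on letting $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{AG} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.} 4 (1976).

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{BG} S.~G.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163 (1999).

\bibitem{BGG} F.~Bolley, I.~Gentil and A.~Guillin. Dimensional contraction via Markov transportation distance. \emph{J. Lond. Math. Soc.} 90 (2014). arXiv:1304.1929.

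\bibitem{CG} P.~Cattiaux and A.~Guillin. On quadratic transportation cost inequalities. \emph{J. Math. Pures Appl.} 86 (2006).

\bibitem{CGW} P.~Cattiaux, A.~Guillin and L.~Wu. A note on Talagrand's transportation inequality and logarithmic Sobolev inequality. \emph{Probab. Theory Related Fields} 148 (2010). arXiv:0810.5435.

\bibitem{Datko} R.~Datko. Extending a theorem of A.~M.~Liapunov to Hilbert space. \emph{J. Math. Anal. Appl.} 32 (1970).

\bibitem{DLM} P.~Del Moral, M.~Ledoux and L.~Miclo. On contraction properties of Markov kernels. \emph{Probab. Theory Related Fields} 126 (2003).

\bibitem{EM} M.~Erbar and J.~Maas. Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{Gozlan} N.~Gozlan. A characterization of dimension free concentration in terms of transportation inequalities. \emph{Ann. Probab.} 37 (2009). arXiv:0804.3089.

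\bibitem{GRS} N.~Gozlan, C.~Roberto and P.-M.~Samson. A new characterization of Talagrand's transport-entropy inequalities and applications. \emph{Ann. Probab.} 39 (2011). arXiv:1104.1303.

\bibitem{HN} B.~Helffer and F.~Nier. \emph{Hypoelliptic estimates and spectral theory for Fokker--Planck operators and Witten Laplacians}. Lecture Notes in Math. 1862, Springer, 2005.

\bibitem{Lu} J.~Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933.

\bibitem{Maas} J.~Maas. Gradient flows of the entropy for finite Markov chains. \emph{J. Funct. Anal.} 261 (2011).

\bibitem{Mielke} A.~Mielke. A gradient structure for reaction-diffusion systems and for energy-drift-diffusion systems. \emph{Nonlinearity} 24 (2011).

\bibitem{Milman} E.~Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. \emph{Duke Math. J.} 154 (2010).

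\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).

\bibitem{Villani} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009).

\bibitem{Wang} F.-Y.~Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109 (1997).

\end{thebibliography}

\end{document}
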